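# Stable high-contrast supersolid stripes from imaginary spin-orbital coupling at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imaginary spin-orbital coupling (SOC), produced by momentum-dependent gain and loss, was predicted to give stripe states of unit contrast for non-interacting particles. A supersolid must also survive interactions. We first show that, in the dilute limit, the stripes of the original model are unstable for all repulsive contact interactions and every gain-loss profile, and that Hermitian two-band SOC obeys a universal upper bound on the stable contrast. We then show that an imaginary SOC linear in momentum, acting across a real SOC, escapes both restrictions. Its Gross–Pitaevskii equation has exact stripe solutions in any dimension, with or without a trap. Their whole Bogoliubov spectrum is real for every miscible symmetric mixture, at any interaction strength. In the uniform gas, the contrast can be brought arbitrarily close to one at fixed density, period and scattering lengths, while the velocities of both Goldstone modes stay bounded away from zero. The solution extends to unequal intraspecies interactions and to lattices. Possible realizations with cold atoms and waveguide arrays are outlined.

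## 1. Introduction

A Bose–Einstein condensate with spin-orbital coupling (SOC) can occupy two valleys of its energy spectrum at once [1–3]. The resulting stripe phase breaks both gauge and translation symmetry and has two gapless modes [4], so it is a supersolid. It has been detected by Bragg scattering [5,6] and imaged in situ [7] (see [8] for a recent review). Its weakness is that contrast competes with stability. The spinor overlap that produces the fringes also makes the valleys repel each other. For Raman SOC in a dilute gas, this limits the contrast to $\sqrt{2g_s/(g_0+2g_s)}$, where $g_0$ and $g_s$ are the density and spin interaction constants [2,3,9]. For $^{87}$Rb the limit is about 5%. Higher contrasts have been obtained by changing the effective interactions [7,9], or by imposing the period with an optical lattice [10].

Parity-time ($\mathcal{PT}$) symmetry [11] offers further ways of shaping nonlinear waves [12]. In couplers with constant gain and loss, solitons follow from a reduction to one scalar equation [13,14], and their stability problem has a triangular form [14]. Non-unitary transformations also give solvable vector models [15]. Imaginary gauge potentials [16] have been extended to non-Abelian lattices [17] and realized in a condensate [18], whose excitations have also been studied [19].

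Qin, Zhou and Dong [20] joined these subjects by introducing imaginary SOC, a balanced gain and loss that depends on momentum. They obtained a real double-valley spectrum and found numerically that trapped eigenstates form stripes of unit contrast. Their analysis concerns a single particle. It leaves open whether imaginary SOC supports a stable interacting supersolid.

Here we show that it does, provided the constant Rabi coupling of [20] is replaced by a real SOC. In that case the contrast and the stability condition become independent of each other. Three of our tools come from earlier work: gauging away a linear SOC [21], trading an imaginary gauge potential for a position-dependent nonlinearity [18], and triangular linearization [14]. The new step is that, for the coupling considered here, the gauge transformation preserves the spin density while modulating the total density. Section 2 presents the model, section 3 derives the restrictions on dilute stripes, and section 4 gives the exact solution.

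## 2. Model

With $\hbar=m=1$, the two-component condensate obeys

$$
i\partial_t\psi=\left[H+V(\vec r)+g_0n+g_ss\,\sigma_z\right]\psi,\qquad n=\psi^\dagger\psi,\quad s=\psi^\dagger\sigma_z\psi . \tag{1}
$$

Thus $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}=g_0+g_s$ and $g_{\uparrow\downarrow}=g_0-g_s$. We take $g_0>0$ throughout. The mixture without SOC is miscible when $g_s>0$. The contrast of a stripe is $\mathcal V=(n_{\max}-n_{\min})/(n_{\max}+n_{\min})$. A state is called stable if all its Bogoliubov frequencies are real.

The Hamiltonian of [20] is

$$
H_{\rm QZD}=\frac{p^2}{2}+i\gamma\Theta(p_x)\sigma_z+\Omega\sigma_x . \tag{2}
$$

The Hamiltonian that we solve is

$$
H=\frac{(p_x+A)^2+p_\perp^2}{2},\qquad A=\lambda\sigma_z+i\gamma\sigma_x,\qquad 0\le\gamma<\lambda . \tag{3}
$$

Since $A^2=k^2$ with $k=\sqrt{\lambda^2-\gamma^2}$, this equals $p^2/2+\lambda p_x\sigma_z+i\gamma p_x\sigma_x$ plus a constant. It is the Raman Hamiltonian of [1] with the Rabi term replaced by an imaginary SOC. After the spin axes $x$ and $z$ are exchanged, it has the form (2) with $\Theta=p_x$ and $\Omega=\lambda p_x$. Unlike the profiles in [20], this $\Theta$ is odd and unbounded. A bounded version is given in section 5.

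The Hamiltonian (3) is $\mathcal{PT}$-symmetric, $\sigma_zH(\vec p)^*\sigma_z=H(\vec p)$. Its spectrum

$$
E_\pm=\frac{(p_x\pm k)^2+p_\perp^2}{2}
$$

is real, with valleys at $p_x=\mp k$. The valley spinors are the eigenvectors of $A$, and the modulus of their overlap is

$$
C=\gamma/\lambda .
$$

They coalesce at the exceptional point $C=1$.

## 3. Stripes in a Dilute Condensate

To see why (3) is needed, we first treat a general Hamiltonian $H(p)=p^2/2+B(p)$ along $x$, with $V=0$. The matrix $B$ is continuous, grows at most linearly, and has real eigenvalues. The lower band $E(p)$ reaches its minimum $E_0$ only at $p_1$ and $p_2$. Near these points $B$ is smooth and $E$ is a simple eigenvalue, with $E''(p_j)=1/m_j>0$. Let $R_j$ be the unit right eigenvectors, and let $L_j$ be the left ones, with $L_j^\dagger R_j=1$.

By a dilute stripe we mean any family of solutions $\psi=e^{-i\mu t}\Psi(x-vt)$ such that, as $\epsilon\to0$,

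$$
\Psi=\epsilon\left(u_1R_1e^{iP_1x}+u_2R_2e^{iP_2x}\right)+o(\epsilon),\qquad u_1u_2\ne0, \tag{4}
$$

uniformly in $x$. Here $\Psi$ contains only the momenta $P_1+N(P_2-P_1)$ with integer $N$. The quantities $P_j-p_j$, $\mu-E_0$ and $v$ are $O(\epsilon^2)$. The limiting contrast is at most $|R_1^\dagger R_2|$.

Projecting the cubic terms of (1) on the valleys gives the coefficients

$$
G_{jl}=g_0+g_sz_l\,L_j^\dagger\sigma_zR_j+(1-\delta_{jl})\left[g_0(L_j^\dagger R_l)(R_l^\dagger R_j)+g_s(L_j^\dagger\sigma_zR_l)(R_l^\dagger\sigma_zR_j)\right], \tag{5}
$$

where $z_l=R_l^\dagger\sigma_zR_l$. The bracket is the exchange contribution. The matrix $G$ is real in all the cases below. We claim that **if $\det G<0$, every dilute stripe is unstable for small $\epsilon$.**

To prove this, first project the stationary equation on the two valleys:

$$
\mu+vP_j-E_0=\epsilon^2\sum_lG_{jl}|u_l|^2+o(\epsilon^2).
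$$

Next, linearize at Bloch wave number $q=\epsilon Q$ and frequency $\omega=\epsilon^2\nu$. The non-interacting part consists of $2\times2$ blocks $H(p)-\mu-vp$, with a sign change and complex conjugation for the conjugate amplitudes. Only four of their eigenvalues are small, namely the lower-band ones at $P_j\pm q$. Up to that sign, they equal

$$
\epsilon^2\Big[\frac{Q^2}{2m_j}-\sum_lG_{jl}|u_l|^2\Big]+o(\epsilon^2).
$$

On all remaining modes the blocks have uniformly bounded inverses, because $E_0$ is attained only in the valleys and $p^2$ dominates at large $p$. The interaction terms form a bounded operator of norm $O(\epsilon^2)$. Eliminating the remaining modes therefore changes the $4\times4$ problem only by $O(\epsilon^4)$.

After division by $\epsilon^2$, this problem converges, locally uniformly in $\nu$, to the Bogoliubov problem for the uniform solution $|U_j|=|u_j|$ of

$$
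i\partial_tU_j=-\frac{\partial_x^2U_j}{2m_j}+\sum_lG_{jl}|U_l|^2U_j .
$$

In the limit, $\nu^2$ is an eigenvalue of $T(T+2\mathcal G)$, where $T={\rm diag}(Q^2/2m_j)$ and $\mathcal G_{jl}=G_{jl}|u_l|^2$. If $\det G<0$, this real matrix has a negative determinant for small $Q\neq0$, and hence a negative eigenvalue. The reduced determinant is analytic in $\nu$, so by Hurwitz's theorem the root with ${\rm Im}\,\nu>0$ persists for small $\epsilon$. This proves the claim. We now apply it to three cases.

*Hermitian SOC.* Here $L_j=R_j$. Let $g_s\ge0$ and $C_H=|R_1^\dagger R_2|$. The Bloch vectors of the two spinors are a distance $2\sqrt{1-C_H^2}$ apart, so $(z_1-z_2)^2\le4(1-C_H^2)$. Equation (5) gives $G_{jj}=g_0+g_sz_j^2>0$, $G_{12}=G_{21}$, and

$$
G_{12}-\frac{G_{11}+G_{22}}2\ \ge\ g_0C_H^2-\frac{g_s}{2}(z_1-z_2)^2\ \ge\ g_0C_H^2-2g_s(1-C_H^2).
$$

If the right-hand side is positive, then $\det G<0$. Stable dilute stripes therefore have a limiting contrast

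$$
\mathcal V\le\sqrt{\frac{2g_s}{g_0+2g_s}} . \tag{6}
$$

The known Raman threshold [2,3,9] is thus a bound for every Hermitian $B(p)$.

*The model (2).* Write $\sin\theta_j=\gamma\Theta(p_j)/\Omega$ with $|\theta_j|<\pi/2$. Then

$$
R_j=\frac1{\sqrt2}\begin{pmatrix}-e^{-i\theta_j/2}\\ e^{i\theta_j/2}\end{pmatrix},\qquad L_j=-\frac{\sigma_xR_j}{\cos\theta_j},\qquad z_j=0 .
$$

With $r=\cos\theta_2/\cos\theta_1>0$, the two exchange products in $G_{12}$ are $(1+r)/2$ and $(1-r)/2$. Hence

$$
G_{11}=G_{22}=g_0,\qquad G_{12}=\tfrac12\left[(3g_0+g_s)+(g_0-g_s)r\right], \tag{7}
$$

and $G_{21}$ follows from $r\to1/r$. For repulsive interactions, $|g_s|\le g_0$, both terms in $G_{12}$ are non-negative. The Cauchy–Schwarz inequality then gives $G_{12}G_{21}\ge4g_0^2$, so $\det G\le-3g_0^2$.

Thus **no profile $\Theta$ makes the dilute stripes of (2) stable under repulsive contact interactions.** For the even Lorentzian of [20], $r=1$, and the instability holds for every $g_s$.

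Turning the interaction axis from $\sigma_z$ to $\sigma_x$ does not help. It gives $G_{jj}=g_0+g_s$ and $G_{12}=\frac12[(3g_0+g_s)+(g_0+3g_s)r]$, so again $\det G<0$ for $g_s\ge0$.

*Odd imaginary SOC across a real SOC.* Let $B=\lambda p\sigma_z+iW(p)\sigma_x$, with $W$ any odd real function satisfying the assumptions above. Then $p_2=-p_1$ and $B(p_2)=-B(p_1)$. So $R_1$ and $R_2$ are eigenvectors of one matrix with different eigenvalues, and $L_1^\dagger R_2=L_2^\dagger R_1=0$.

Since $\sigma_zB$ is Hermitian, $L_j=\sigma_zR_j/z_j$, and hence also $R_1^\dagger\sigma_zR_2=0$. The real part of $R_j^\dagger B(p_j)R_j$ is $\lambda p_jz_j$, and it is the same in both valleys, so $z_2=-z_1$. Both exchange terms vanish, and

$$
G_{11}=G_{22}=g_0+g_s,\qquad G_{12}=G_{21}=g_0-g_s . \tag{8}
$$

These are the constants of the mixture without SOC. The fringes are set by $R_1^\dagger R_2$, whereas the density exchange also needs $L_1^\dagger R_2$. A non-Hermitian Hamiltonian can make the first large and the second zero.

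Equation (8) only removes the leading long-wave instability. For $W=\gamma p$ we can control all wavelengths and all densities.

## 4. Exact Supersolid at Arbitrary Interaction Strength

Consider (1) with the Hamiltonian (3), in one, two or three dimensions. Either $V=0$, or $V$ is a smooth trap with $V\to\infty$ at infinity. Let $\alpha$ be any fringe phase. Write $\ell=\pi/k$, and let $\langle\cdot\rangle$ denote the average over one period $\ell$. We prove the following.

**(i)** There is a stationary stripe with density

$$
n=\left[1-C\cos(2kx+2\alpha)\right]\phi^2,\qquad \phi>0 . \tag{9}
$$

For $V=0$ it exists at every mean density $\bar n=\langle n\rangle>0$. In a trap it exists for every chemical potential above the lowest single-particle level.

**(ii)** For $V=0$, with $\Lambda=\ell\sqrt{2g_0\bar n}$, the contrast satisfies

$$
\left|{\rm artanh}\,\mathcal V-{\rm artanh}\,C\right|\le\Lambda/2 . \tag{10}
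$$

**(iii)** If $g_s>0$, all Bogoliubov frequencies are real, with or without a trap. If $g_s<0$ and $V=0$, the stripe is unstable. The threshold does not depend on $\gamma$ or $\bar n$.

**(iv)** For $V=0$ and $g_s>0$ there are exactly two gapless branches. Their sound velocities $c_0$ and $c_s$ along $x$ satisfy

$$
\frac{e^{-2\Lambda}\,g_\kappa\bar n}{1+\ell^2g_\kappa\bar n}\le c_\kappa^2\le e^{\Lambda}g_\kappa\bar n,\qquad \kappa=0,s . \tag{11}
$$

### 4.1. Stripe states

The spinors $e_1=(1,-i)^T/\sqrt2$ and $e_2=(1,i)^T/\sqrt2$ are orthonormal and are exchanged by $\sigma_z$. They obey $Ae_1=(\lambda+\gamma)e_2$ and $Ae_2=(\lambda-\gamma)e_1$. With $\vartheta=kx+\alpha$, define

$$
\begin{aligned}
\xi&=\sqrt{1-C}\,\cos\vartheta\;e_1-i\sqrt{1+C}\,\sin\vartheta\;e_2,\\
\zeta&=-i\sqrt{1-C}\,\sin\vartheta\;e_1+\sqrt{1+C}\,\cos\vartheta\;e_2 .
\end{aligned} \tag{12}
$$

Using $k=\lambda\sqrt{1-C^2}$, one finds $A\xi=k\zeta=-p_x\xi$ and $A\zeta=k\xi=-p_x\zeta$. Both spinors are therefore annihilated by $p_x+A$. Their products are

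$$
\begin{gathered}
\xi^\dagger\xi=w\equiv1-C\cos2\vartheta,\qquad \zeta^\dagger\zeta=\tilde w\equiv1+C\cos2\vartheta,\qquad \xi^\dagger\zeta=i\tau\equiv iC\sin2\vartheta,\\
\xi^\dagger\sigma_z\xi=\zeta^\dagger\sigma_z\zeta=0,\qquad \xi^\dagger\sigma_z\zeta=\sqrt{1-C^2}.
\end{gathered} \tag{13}
$$

Their Gram determinant is $w\tilde w-\tau^2=1-C^2>0$. Every field can thus be written uniquely as $\psi=a\xi+b\zeta$, and this change of variables is bounded in both directions. The densities become

$$
n=w|a|^2+\tilde w|b|^2-2\tau\,{\rm Im}(a^*b),\qquad s=2\sqrt{1-C^2}\,{\rm Re}(a^*b).
$$

By (13), the $\xi$ and $\zeta$ components of $\sigma_z\psi$ are $\zeta^\dagger\psi/\sqrt{1-C^2}$ and $\xi^\dagger\psi/\sqrt{1-C^2}$, respectively. With $h=p^2/2+V$, equation (1) is therefore exactly equivalent to

$$
\begin{aligned}
i\partial_ta&=ha+g_0na+2g_s{\rm Re}(a^*b)\,(\tilde wb-i\tau a),\\
i\partial_tb&=hb+g_0nb+2g_s{\rm Re}(a^*b)\,(wa+i\tau b).
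\end{aligned} \tag{14}
$$

Without interactions these are two copies of a Hermitian problem, so the single-particle spectrum is real in every trap. With interactions, $b=0$ is an invariant manifold. On it, $a=\phi e^{-i\mu t}$ is a solution if

$$
\mathcal L\phi=0,\qquad \mathcal L=h+g_0n-\mu,\qquad n=w\phi^2 . \tag{15}
$$

This is the Euler–Lagrange equation of

$$
\int\left[\tfrac12|\nabla\phi|^2+(V-\mu)\phi^2+\tfrac12g_0w\phi^4\right].
$$

We minimize over all space in a trap, and over $\ell$-periodic functions of $x$ when $V=0$.

Since $w\ge1-C>0$, the usual argument for the Gross–Pitaevskii minimizer [22] applies. The functional is coercive and lower semicontinuous, so a minimizer exists. It is nonzero when $\mu$ exceeds the bottom of the spectrum of $h$. It can be taken non-negative, and it is then positive and bounded by the maximum principle. It is unique because the functional is strictly convex in $\phi^2$.

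For $V=0$, the maximum principle gives $\mu/(1+C)\le g_0\phi^2\le\mu/(1-C)$. Together with uniqueness, these bounds show that $\bar n$ depends continuously on $\mu$ and takes every positive value. This proves (i).

Next let $V=0$ and $y=\phi'/\phi$. Equation (15) reads $y'+y^2=2(g_0n-\mu)$, so

$$
\langle y^2\rangle=2(g_0\bar n-\mu)<2g_0\bar n .
$$

Over one period, $\ln\phi^2$ passes from its minimum to its maximum and back. Hence

$$
\ln\frac{\phi_{\max}^2}{\phi_{\min}^2}\le\int_0^\ell|y|\,dx\le\Lambda . \tag{16}
$$

By (9), $\ln(n_{\max}/n_{\min})$ then differs from $\ln[(1+C)/(1-C)]$ by at most $\Lambda$. This is (ii).

### 4.2. Bogoliubov spectrum

Put $a=e^{-i\mu t}(\phi+\delta)$ and $b=e^{-i\mu t}\eta$. To first order, (14) gives

$$
i\partial_t\delta=\mathcal L\delta+2g_0n\,{\rm Re}\,\delta-2\tau\phi^2\left(g_0\,{\rm Im}\,\eta+ig_s\,{\rm Re}\,\eta\right), \tag{17}
$$

$$
i\partial_t\eta=\mathcal L\eta+2g_sn\,{\rm Re}\,\eta . \tag{18}
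$$

Equation (18) does not contain $\delta$, so the system is triangular. In a trap, and at each Bloch vector when $V=0$, its spectrum is discrete and is the union of the spectra of the two diagonal blocks. Writing the unknown of either block as $X+iY$, we have

$$
\partial_tX=\mathcal LY,\qquad\partial_tY=-\mathcal L_\kappa X,\qquad\mathcal L_\kappa=\mathcal L+2g_\kappa n,\qquad\kappa=0,s. \tag{19}
$$

All operators here are Hermitian. Because $\phi$ is a positive zero mode of $\mathcal L$,

$$
(\phi f,\mathcal L\,\phi f)=\frac12\int\phi^2|\nabla f|^2\ge0 . \tag{20}
$$

Thus $\mathcal L\ge0$, and $\mathcal L_\kappa>0$ whenever $g_\kappa>0$.

A mode of (19) proportional to $e^{-i\omega t}$, with $\omega\neq0$, has $X\ne0$ and satisfies $\mathcal L\mathcal L_\kappa X=\omega^2X$. Taking the scalar product with $\mathcal L_\kappa X$ gives

$$
\omega^2=\frac{(\mathcal L_\kappa X,\mathcal L\,\mathcal L_\kappa X)}{(X,\mathcal L_\kappa X)}\ge0 . \tag{21}
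$$

Hence every frequency is real.

Conversely, take $V=0$, $g_s<0$ and a small Bloch wave number $q\ne0$. At this $q$, $\mathcal L$ is strictly positive, so the lowest $\omega^2$ of the spin block is the minimum of $(X,\mathcal L_sX)/(X,\mathcal L^{-1}X)$. For $X=\phi e^{iqx}$ the numerator is proportional to $q^2\langle\phi^2\rangle/2+2g_s\langle n\phi^2\rangle$, which is negative. This completes (iii).

For $V=0$ and $g_s>0$, we can also bound the growth of arbitrary localized perturbations. Each block conserves $(X,\mathcal L_\kappa X)+(Y,\mathcal LY)$. Since $\mathcal L_\kappa\ge2g_\kappa n_{\min}>0$, the norm of $X$ stays bounded. The equation $i\partial_t(X+iY)=\mathcal L(X+iY)+2g_\kappa nX$ then shows that the norm of $X+iY$ grows at most linearly. The conserved form gives the same bound for its gradient. By Duhamel's formula, solutions of (17) and (18) grow at most as $(1+|t|)^3$ in the Sobolev space $H^1$.

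### 4.3. Goldstone modes

Let $V=0$ and $g_s>0$. The modes of (19) solve the Hermitian problem $\mathcal LY=\omega^2\mathcal L_\kappa^{-1}Y$. By (20), $\omega=0$ occurs only at zero Bloch vector, with $Y\propto\phi$. Each block therefore has exactly one gapless branch. For $\kappa=0$ it comes from the global phase. For $\kappa=s$ it comes from translation of the fringes, since $\partial_\alpha\xi=-i\zeta$.

Write $\rho=\phi^2$. To order $q^2$, the lowest band of $\mathcal L$ follows by inserting $f=e^{iS}$ into (20) and minimizing at $\langle S'\rangle=q$. The result is $q^2/(2\langle\rho\rangle\langle\rho^{-1}\rangle)$, which is Leggett's expression [23] with $\rho$ in place of the density. The components of $Y$ in higher bands are $O(\omega^2)$. Thus $\omega^2=c_\kappa^2q^2+o(q^2)$, with

$$
c_\kappa^{-2}=2\langle\rho^{-1}\rangle\,\langle\phi\,\mathcal L_\kappa^{-1}\phi\rangle . \tag{22}
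$$

To estimate this, we use the variational formula over real periodic $f$,

$$
\langle\phi\,\mathcal L_\kappa^{-1}\phi\rangle=\sup_f\frac{\langle\rho f\rangle^2}{\mathcal Q[f]},\qquad \mathcal Q[f]=\tfrac12\langle\rho f'^2\rangle+2g_\kappa\langle n\rho f^2\rangle .
$$

The choice $f=1$ gives $c_\kappa^2\le g_\kappa\langle n\rho\rangle/\langle\rho\rangle$. In the other direction, $f$ differs from its mean with weight $n\rho$ by at most $(\ell/2)\langle|f'|\rangle$. The Cauchy–Schwarz inequality therefore gives

$$
\max f^2\le\left[\frac1{2g_\kappa\langle n\rho\rangle}+\frac{\ell^2}{2}\langle\rho^{-1}\rangle\right]\mathcal Q[f],
$$

and so

$$
c_\kappa^{-2}\le\frac{\langle\rho^{-1}\rangle\langle\rho\rangle^2}{g_\kappa\langle n\rho\rangle}+\ell^2\langle\rho\rangle^2\langle\rho^{-1}\rangle^2 .
$$

By (16), $\langle\rho\rangle\langle\rho^{-1}\rangle\le e^\Lambda$ and $e^{-\Lambda}\le\langle n\rho\rangle/(\bar n\langle\rho\rangle)\le e^\Lambda$. These estimates give (11) and prove (iv).

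Now fix $k$, $\bar n$, $g_0$ and any $g_s>0$, however small. Choose $\lambda=k/\sqrt{1-C^2}$ and $\gamma=C\lambda$. The constant $\Lambda$ does not depend on $C$, and (10) gives

$$
1-\mathcal V\le2e^{\Lambda}\,\frac{1-C}{1+C}. \tag{23}
$$

**As $C\to1$ the contrast tends to one, the Bogoliubov spectrum stays real, and both sound velocities stay bounded away from zero.** The price is that $\lambda$ and $\gamma$ grow as $(1-C)^{-1/2}$. The sound survives the emptying of the density troughs because the phase stiffness depends on $\phi^2$ rather than on $n$.

In the dilute limit, $\mathcal V\to C$ and $c_\kappa^2/(g_\kappa\bar n)\to1$. For $g_s/g_0=0.0012$, the value for $^{87}$Rb [9], the Hermitian bound (6) is $0.049$. Equation (3) permits any value below one at the same ratio.

### 4.4. Unequal intraspecies interactions

Let $g_{\uparrow\uparrow}=g_0+g_s+2\beta g_s$, $g_{\downarrow\downarrow}=g_0+g_s-2\beta g_s$ and $g_{\uparrow\downarrow}=g_0-g_s$. Suppose that

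$$
g_{\uparrow\downarrow}<\min(g_{\uparrow\uparrow},g_{\downarrow\downarrow}),\qquad g_{\uparrow\downarrow}^2<g_{\uparrow\uparrow}g_{\downarrow\downarrow}.
$$

Then $g_s>0$, $|\beta|<1$ and $g_0'=g_0-\beta^2g_s>0$. The mean field can be written as

$$
g_0'n+g_s(\psi^\dagger J\psi)J,\qquad J=\sigma_z+\beta=D\sigma_zD,\qquad D={\rm diag}\left(\sqrt{1+\beta},\sqrt{1-\beta}\right).
$$

We replace $A$ by

$$
D^{-1}AD=\lambda\sigma_z+\frac{\gamma\,(i\sigma_x+\beta\sigma_y)}{\sqrt{1-\beta^2}}
$$

and put $\psi=D^{-1}(a\xi+b\zeta)$. Then $\psi^\dagger J\psi=2\sqrt{1-C^2}\,{\rm Re}(a^*b)$, so $b=0$ is again invariant and the linearization is again triangular.

Because $|\xi_\uparrow|^2=|\xi_\downarrow|^2=w/2$, we have $n=w\phi^2/(1-\beta^2)$ and $\xi^\dagger D^2\xi=w$. The diagonal blocks are therefore (19) with $g_0\to g_0'$ and $g_s\to(1-\beta^2)g_s$. With these replacements and a constant rescaling of $\phi$, statements (i), (ii) and (iv) hold unchanged, and the spectrum is real. The scattering lengths of the $^{41}$K mixture in [7] satisfy the required inequalities.

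## 5. Experimental Realizations

For cold atoms, the real SOC in (3) is just the recoil shift of the Raman frame. The unitary transformation $e^{i\lambda x\sigma_z}$ leaves the interactions unchanged and turns (3), up to a constant, into

$$
\frac{p^2}2+\frac{i\gamma}2\left\{p_x,\ \sigma_x\cos2\lambda x-\sigma_y\sin2\lambda x\right\}.
$$

In the laboratory frame, the only coupling is thus an imaginary SOC. With the projectors $\Pi_\pm=(1\pm\sigma_x)/2$, its Raman-frame form is

$$
i\gamma p_x\sigma_x=-i(\Gamma-\gamma p_x)\Pi_+-i(\Gamma+\gamma p_x)\Pi_-+i\Gamma .
$$

This suggests two Doppler-selective loss channels of opposite slope, one for each Raman superposition, together with a uniform gain $\Gamma$. Doppler-selective loss was proposed for this purpose in [20], and a loss approximately linear in momentum has been realized in [18]. A real loss profile is linear only over a finite momentum range. For an odd profile that saturates, we have established only the leading-order result (8).

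A bounded profile is exactly solvable on a lattice, such as a defocusing waveguide array with two modes per site. With unit spacing and $t_0>0$, take

$$
(H\psi)_j=-t_0\left(e^{iA}\psi_{j+1}+e^{-iA}\psi_{j-1}-2\psi_j\right).
$$

In momentum space this is

$$
H(p)=2t_0(1-\cos k\cos p)+2t_0\frac{\sin k}{k}\,(\lambda\sigma_z+i\gamma\sigma_x)\sin p ,
$$

so the gain-loss profile is $\sin p$ and only neighbouring sites are coupled.

Since $e^{iA}\xi(j+1)=\xi(j)$, and likewise for $\zeta$, equations (14) hold with $h$ replaced by the lattice kinetic operator. On an open chain of any length, the minimizer $\phi$ is positive, and $\mathcal L\ge0$ by the Perron–Frobenius theorem. Equation (21) then gives a real spectrum for $g_s>0$. The solution exists for every $\alpha$, so the lattice does not pin the fringes.

## 6. Summary

We have carried the stripes of imaginary SOC from the single-particle problem to the interacting condensate. With constant Rabi coupling, dilute stripes are unstable under repulsive contact interactions for every gain-loss profile. With Hermitian SOC, their contrast is limited by (6). A linear imaginary SOC acting across a real SOC removes the exchange interaction behind both restrictions. It gives exact supersolids with a real Bogoliubov spectrum at any interaction strength, two sound modes, and a contrast arbitrarily close to one.

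These results concern linear stability in mean-field theory. The contrast approaches one but does not reach it, and no ground-state property is claimed for this open system. We have not treated nonlinear stability or the noise that accompanies gain. Nor have we treated departures from the solvable form, which could open instability windows where the density and spin branches cross.
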